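# Global regularity for strongly stratified three-dimensional Boussinesq flows without thermal diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the viscous, non-diffusive Boussinesq system on any three-dimensional periodic box has a unique global strong solution for arbitrarily large $H^1$ data, provided the stratification is strong enough. The required buoyancy frequency is polynomial in the Reynolds number. It is uniform in the thermal diffusivity, down to zero, and in bounded ratios of rotation to stratification. The method also gives a polynomial threshold for the rotating Navier–Stokes equations on every box.

## 1. Introduction

On $\mathbb T=\prod_{j=1}^3\mathbb R/L_j\mathbb Z$ consider
$$
\begin{aligned}
&\partial_tu+u\cdot\nabla u-\nu\Delta u+\Omega\,e_3\times u+\nabla p=N\theta e_3,\qquad \operatorname{div}u=0,\\
&\partial_t\theta+u\cdot\nabla\theta-\kappa\Delta\theta=-Nu_3 .
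\end{aligned}\tag{1}
$$
Write $U=(u,\theta)$, let $\bar\theta(t,x_3)$ be the horizontal average of $\theta$, and let $\|\cdot\|$ be the $L^2$ norm for normalized measure. All data have zero mean and divergence-free velocity.

### Previous results

*Positive diffusivity.* For $\nu,\kappa>0$, Babin, Mahalov and Nicolaenko [2] proved global regularity for large data and large $N$ on every box; see also [7, 15]. On $\mathbb R^3$, in the non-dispersive case $\Omega=N$, Chemin [4] treated well-prepared data with $\nu$ close to $\kappa$. Charve [3] extended this to all $\nu,\kappa>0$. These results need $\kappa>0$. For example, Charve's threshold contains the factor $\exp(C\|U_0\|\|\nabla U_0\|/\min(\nu,\kappa)^2)$.

*Zero diffusivity.* In three dimensions, global strong solutions are known for:

- small data (Danchin–Paicu [6]);
- axisymmetric data without swirl (Hmidi–Rousset [8]);
- small, highly regular perturbations of a linear stratification (Dong–Sun and Jang–Kim [10]);
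- Prandtl number large relative to the data (Miao–Yang [13], who describe the general large-data problem as open).

To my knowledge, it was not known whether strong stratification regularizes large data at a given viscosity when $\kappa=0$.

*Size of the threshold.* For rotating Navier–Stokes, large-data regularity on every box is due to [1]. The explicit threshold of Kishimoto and Yoneda [11], for rational boxes, is exponential in a power of the Reynolds number. Polynomial thresholds are known on $\mathbb R^3$, by dispersion [16], and for a different equation, with odd viscosity, on the cubic torus [12].

### New results

**Theorem 1.** There is an absolute constant $a_0$ such that, for every box $\mathbb T$ and $\Lambda\ge1$, there are $C,c>0$ with the following property. Let $\nu>0$, $U_0\in H^1(\mathbb T)$ and $M=1+\|\nabla U_0\|/\nu$. If
$$
0\le\kappa\le\Lambda\nu,\qquad |\Omega|\le\Lambda N,\qquad N\ge C\nu M^{a_0},
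$$
then (1) has a unique global solution with
$$
u\in C([0,\infty);H^1)\cap L^2_{\rm loc}H^2,\qquad \theta\in C([0,\infty);L^2)\cap L^\infty_{\rm loc}H^1 .\tag{2}
$$
It is smooth if $U_0$ is smooth. Moreover $\|\nabla u(t)\|\to0$ as $t\to\infty$, and for all $t\ge0$,
$$
\|u(t)\|_{H^{3/5}}\le C\nu M^7,\qquad
\|u(t)\|+\|(\theta-\bar\theta)(t)\|\le C\nu\big(Me^{-c\nu t}+M^7(\nu/N)^{3/10}\big).\tag{3}
$$

The data may be ill-prepared, the box may be resonant, and both $\Omega=0$ and $\Omega=N$ are allowed. The polynomial threshold appears to be new even for $\kappa=\nu$.

**Theorem 2.** There is an absolute constant $a_0'$ such that the rotating Navier–Stokes equations (system (1) with $N=0$, $\theta=0$) have a unique global strong solution whenever $u_0\in H^1(\mathbb T)$ and
$$|\Omega|\ge C(\mathbb T)\,\nu\,(1+\|\nabla u_0\|/\nu)^{a_0'}.$$

We do not compute the exponents $a_0,a_0'$.

### Method

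We start from the key idea of Charve [3]. One performs the $\dot H^1$ estimate on the full system, where unequal diffusivities do no harm, and uses potential vorticity to handle the purely quasi-geostrophic cubic term. There is no comparison with a limit solution, and hence no exponential Gronwall factor.

When $\kappa=0$, the oscillations transfer some damping from $u$ to $\theta$, but our estimate for this transfer works only below frequency $N^{1/3}$. We therefore flatten the $\dot H^1$ weight at $K=N^{3/10}$, as in the I-method [5]. The remaining tail is $O(1/K)\ll N^{-1/4}$ in $L^2$, which turns out to be too small to make $u$ singular.

We also use Chemin's device of writing fast variables as time derivatives [4], restricted convolutions [1], Ertel's potential vorticity, and the available potential energy of Holliday and McIntyre [9]. Small divisors are handled by showing that near-resonances are exact resonances for another box.

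By scaling we take $\nu=1$. Constants $C,c$ depend only on $\mathbb T$ and $\Lambda$.

## 2. Near-resonant triads

Frequencies $k=(k_h,k_3)$ range over the nonzero points of the dual lattice, and $S_L$ is the projection onto $|k|\le L$. For sequences, $\|a\|_s^2=\sum|k|^{2s}|a_k|^2$. A *triad* is a triple $(k,m,n)$ with $k+m+n=0$. Its *size* is $\max(|k|,|m|,|n|)$.

A set of triads is *thin* if it is a union of boundedly many sets, each of which has the following property after a permutation of the three slots: for each $n$, the admissible $k$ number at most $CL^{5/3}$ in every ball of radius $L\ge1$.

**Lemma 3.** For nonnegative sequences, placed in the three slots in any order,
$$\sum_{(k,m,n)\in\mathcal R}a_kb_mc_n\le C\|a\|_0\|b\|_\rho\|c\|_\rho ,$$
with $\rho=3/4$ for any set $\mathcal R$, and $\rho=5/12$ if $\mathcal R$ is thin.

*Proof.* We may assume that, for each $n$, a ball of radius $L$ contains at most $CL^{4\rho}$ admissible $k$. We claim that if one sequence is supported in $B(0,L)$, the sum is at most $CL^{2\rho}\|a\|_0\|b\|_0\|c\|_0$.

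If that sequence is $a$ or $b$, apply Cauchy–Schwarz in $k$ and then in $n$. If it is $c$, split the $k$ into cubes $Q$ of side $L$. Then $m\in-3Q$, the same argument applies on each cube, and we sum over $Q$ by Cauchy–Schwarz.

The claim is symmetric in the slots. Decompose into dyadic scales $L_a,L_b,L_c$, of which the two largest are comparable. If $L_a$ is smallest, summing $L_a^{2\rho}$ gives $C(L_bL_c)^\rho$. If $L_b$ is smallest, use $\sum_{L_b\le L_c}L_b^{2\rho}\|b_{L_b}\|_0\le CL_c^\rho\|b\|_\rho$, and similarly for $L_c$. Finish by Cauchy–Schwarz in the two comparable scales. ∎

**Lemma 4.** Let $P\in\mathbb R[x_1,x_2,x_3]$ have degree at most $8$ and vanish identically on no real plane. Then $P$ has at most $CL^{5/3}$ integer zeros in any ball of radius $L\ge1$, with $C$ absolute.

*Proof.* Pila's theorem [14] states that an absolutely irreducible polynomial in $\mathbb Q[x_1,x_2,x_3]$ of degree $d$ has at most $C(d,\eta)L^{1+1/d+\eta}$ integer zeros in $[-L,L]^3$, for every $\eta>0$.

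Translate the ball near the origin by an integer vector and factor $P$ over $\mathbb C$. An irreducible factor proportional to a rational polynomial has degree at least $2$, so Pila's bound suffices.

Write any other irreducible factor as $\sum\beta_iP_i$, with nonzero rational polynomials $P_i$ and $\mathbb Q$-independent numbers $\beta_i$. The factor is coprime to $P_1$, and its integer zeros are zeros of $P_1$. They therefore lie on a curve of bounded degree and number $O(L)$. ∎

**Lemma 5.** There is an absolute $a_1$ with the following property. Let $r,H\ge2$ be integers, and let $G\in\mathbb Z[p_1,\dots,p_4]$ have degree at most $16$ and coefficients bounded by $H$. Then the minimum $\mu$ of $G$ on $\mathcal B_r=[1/r,r]^3\times[0,r]$ satisfies $\mu=0$ or $|\mu|\ge(rH)^{-a_1}$.

*Proof.* By the Tarski–Seidenberg theorem, the statement "$\mu=\min_{\mathcal B_r}G$" is a Boolean combination of sign conditions on a fixed finite family of integer polynomials in $\mu$, $r$ and the coefficients of $G$.

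For given $G$ and $r$, exactly one $\mu$ satisfies the statement. So $\mu$ is a root of one of these polynomials that is not identically zero in $\mu$; otherwise all signs would be locally constant. That polynomial has integer coefficients bounded by a fixed power of $rH$. Cauchy's lower bound for nonzero roots concludes the proof. ∎

We consider two dispersion laws:
$$
\text{(B)}\quad\omega_k^2=\frac{|k_h|^2+f^2k_3^2}{|k|^2},\quad |f|\le\Lambda;\qquad\qquad
\text{(C)}\quad\omega_k^2=\frac{k_3^2}{|k|^2}.
$$
In both cases $\omega_k\ge0$.

**Proposition 6.** There are an absolute $a_2\ge1$ and $c_0=c_0(\mathbb T,\Lambda)\in(0,1)$ such that, for $R\ge2$ and $\varepsilon=c_0R^{-a_2}$, the following sets of triads of size at most $R$ are thin, uniformly in $R$ and $f$.

1. Triads with $|\omega_n\pm\omega_k\pm\omega_m|\le\varepsilon$ for some signs, where $n_h\ne0$ in case (B) and $n_3\neq0$ in case (C).
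2. In case (B) with $|f|\le1/2$, triads with $|\omega_k-\omega_n|\le\varepsilon$ and $(k_3,n_3)\ne(0,0)$.

*Proof.* Put $x=\omega_k^2$, $y=\omega_m^2$, $z=\omega_n^2$, and
$$
P_1=(|k||m||n|)^4\big((x-y)^2-2z(x+y)+z^2\big),\qquad P_2=k_3^2|n|^2-n_3^2|k|^2 .
$$
The bracket in $P_1$ is the product of the four numbers $\omega_n\pm\omega_k\pm\omega_m$. Also $|\omega_k^2-\omega_n^2|=|1-f^2||P_2|/(|k||n|)^2$ in case (B). Hence $|P_j|\le CR^{12}\varepsilon$ on the $j$-th set.

Fix the integer coordinates of a triad. Then $P_j$ is a polynomial of degree at most $8$ in
$$p=\big((2\pi/L_1)^2,(2\pi/L_2)^2,(2\pi/L_3)^2,f^2\big),$$
with integer coefficients of size $O(R^{12})$. In case (C) the last variable is unused. Choose $r=r(\mathbb T,\Lambda)$ with $p\in\mathcal B_r$.

Let $G$ be the sum of $P_j^2$ over the $O(R^6)$ triads of the $j$-th set. Its coefficients are $O(R^{30})$, and $0\le G(p)\le CR^{30}\varepsilon^2$. For suitable $a_2$ and $c_0$, Lemma 5 gives $p'\in\mathcal B_r$ with $G(p')=0$. Thus all these triads satisfy $P_j=0$ exactly for the parameters $p'$.

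By Lemma 4, it remains to show that, for the parameters $p'$ and fixed $n$, the polynomial $P_j$ in $k$ vanishes on no plane.

*The set 2.* If $n_3=0$, then $P_2=0$ forces $k_3=0$, which is excluded. If $n_3\ne0$, the set $k_3^2|n_h|^2=n_3^2|k_h|^2$ contains no horizontal line, hence no plane.

*The set 1.* Here $z>0$. Suppose $P_1$ vanishes on a plane, and let $k\to\infty$ in a direction $e$ of that plane. Then $x,y\to\omega_e^2$, so $z=4\omega_e^2$. Every plane has a horizontal direction. In case (C) this gives $z=0$, a contradiction.

In case (B) it gives $z=4$. Hence $|f|\ge2$ and $n_3\ne0$. Moreover $\omega_e=1$ for every direction of the plane, so the plane is horizontal. Far out on it, $\omega_k$ and $\omega_m$ are close to $1$, so the vanishing factor must be $2-\omega_k-\omega_m$. But $\omega\ge1$, with equality only on horizontal vectors. Thus $k_3=m_3=0$, contradicting $n_3\ne0$. ∎

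We may decrease $c_0$, and do so when we need $R\varepsilon$ to be small.

## 3. Setting for Theorem 1

Put $f=\Omega/N$ and write (1) as $\partial_tU=NAU+F$, where $\mathbb P$ is the Leray projector and
$$
AU=\big(\mathbb P(\theta e_3-fe_3\times u),-u_3\big),\qquad
F=\big(\Delta u-\mathbb P(u\cdot\nabla u),\ \kappa\Delta\theta-u\cdot\nabla\theta\big).
$$
For $\alpha\in\mathbb C^4$, let $\alpha'$ denote its first three components. Dot products are bilinear. The Fourier coefficients $U_k=(u_k,\theta_k)$ and $F_k$ lie in $\mathcal X_k=\{\alpha:k\cdot\alpha'=0\}$, on which the symbol $A_k$ is real and skew-adjoint.

The potential vorticity $q(U)=\partial_1u_2-\partial_2u_1+f\partial_3\theta$ has coefficients $i\ell_k\cdot U_k$, where
$$\ell_k=(-k_2,k_1,0,fk_3),\qquad\lambda_k=|\ell_k|.$$
With $\chi(\alpha)=k_1\alpha_2-k_2\alpha_1$, direct computation gives, on $\mathcal X_k$,
$$
(A_k\alpha)_3=\frac{|k_h|^2\alpha_4-fk_3\chi(\alpha)}{|k|^2},\quad
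(A_k\alpha)_4=-\alpha_3,\quad \chi(A_k\alpha)=fk_3\alpha_3,\quad
|\alpha_3|\le\frac{|k_h|}{|k|}|\alpha'|.\tag{4}
$$
In particular $q(AU)=0$. For $k_h\ne0$ the eigenvalues of $A_k$ are $0,\pm i\omega_k$, with $\omega_k$ given by (B). Let $\Pi_k^0,\Pi_k^\pm$ be the orthogonal eigenprojections. The quasi-geostrophic projection is $\Pi_k^0=\lambda_k^{-2}\ell_k\otimes\ell_k$.

For $k_h\neq0$, set $s_k=|k_h|/\lambda_k$ and $\Theta_k(\alpha)=(\Pi^0_k\alpha)_4$. For $k_h=0$, set $s_k=0$ and $\Theta_k(\alpha)=\alpha_4$. In both cases $\Theta_k(A_k\alpha)=0$. The damped part of a mode will be measured by
$$[\alpha]_k^2=|\alpha'|^2+s_k^2|\alpha_4|^2,\qquad d_k=[U_k]_k .$$
We have $[\alpha]_k\le|\alpha|$ and
$$
|k_h||\alpha|\le C|k|[\alpha]_k,\qquad
|\alpha-\Theta_k(\alpha)e_4|\le C[\alpha]_k,\qquad
|\Pi_k^\pm\alpha|+[\Pi_k^0\alpha]_k\le C[\alpha]_k ,\tag{5}
$$
the last for $k_h\ne0$. These follow from $\lambda_k\le\Lambda|k|$, $|(1-\Pi^0_k)e_4|=s_k$ and $[\ell_k/\lambda_k]_k\le\sqrt2s_k$.

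Until Section 6, $U$ is a smooth solution on a maximal interval $[0,T^*)$, with $\|\nabla U_0\|\le M$ and $M\ge1$. The energy identity gives
$$\|U(t)\|^2+\int_0^t\|\nabla u\|^2\le CM^2.\tag{6}$$
Set
$$B=C_1M^7,\qquad R=B^{12},\qquad\varepsilon=c_0R^{-a_2},\qquad K=N^{3/10},\qquad T=N^{1/10},$$
and assume
$$N^{1/20}\ge C_2B^4R/\varepsilon .\tag{7}$$
Here $C_1,C_2$ are large constants, and the constants $C$ in the estimates of Sections 4 and 5 do not depend on them. Condition (7) has the form required in Theorem 1. It implies $R\le K/2$.

With $w_k=\min(|k|,K)$, define
$$
\begin{aligned}
E&=\sum w_k^2|U_k|^2,& D_0^2&=\sum w_k^2|k|^2\big(|u_k|^2+\kappa|\theta_k|^2\big),\\
I^2&=\sum_{|k|\le2K}|k|^2d_k^2,\qquad& D^2&=D_0^2+\sum_{|k|\le2K}|k|^4d_k^2 .
\end{aligned}
$$

## 4. The truncated enstrophy estimate

**Proposition 7.** If $t\le T$ and $t<T^*$, then
$$\sup_{[0,t]}E+\int_0^tD^2\le B^2.\tag{8}$$

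Since $E(0)\le M^2$, it suffices by continuity to assume (8) and improve its right side to $B^2/2$.

### Step 1. The remainder $F$

We claim that
$$\|S_{2K}F\|\le CBD,\qquad\text{hence}\qquad\int_0^t\|S_{2K}F\|\le CB^2T^{1/2}.\tag{9}$$
The linear terms are at most $CD_0$. If $|k+m|\le2K$, then $|u_k\cdot m|=|u_k\cdot(k+m)|\le2w_m|u_k|$. So the nonlinear terms are bounded by the convolution of $2|u_k|$ with $w_m|U_m|$.

The part $|k|\le K$ contributes $CBD$, because $\sum_{|k|\le K}|u_k|\le CD$. The part $|k|>K$ is at most $CK^{-2}DB$ in $\ell^\infty$, and there are $O(K^3)$ output frequencies. This proves (9).

### Step 2. Damping transferred to the temperature

For $k_h\ne0$ let $J_k=\frac{|k|^2}{N\lambda_k^2}\operatorname{Re}(u_{k,3}\overline{\theta_k})$. By (4),
$$
\begin{aligned}
J_k'={}&s_k^2|\theta_k|^2-\frac{fk_3}{\lambda_k^2}\operatorname{Re}\big(\chi(U_k)\overline{\theta_k}\big)-\frac{|k|^2}{\lambda_k^2}|u_{k,3}|^2\\
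&+\frac{|k|^2}{N\lambda_k^2}\operatorname{Re}\big(F_{k,3}\overline{\theta_k}+u_{k,3}\overline{F_{k,4}}\big).
\end{aligned}
$$
The second term has modulus at most $s_k|\theta_k||u_k|$, and the third at most $|u_k|^2$. Apply the inequality in (4) to $U_k$ and $F_k$, and use $\lambda_k\ge|k_h|\ge c$. This gives
$$
d_k^2\le2J_k'+4|u_k|^2+C\frac{|k|}Nd_k|F_k|,\qquad |J_k|\le C\frac{|k|}Nd_k^2 .
$$
For $k_h=0$ the same holds with $J_k=0$.

Multiply by $|k|^4$ or $|k|^2$, sum over $|k|\le2K$, and use (8) and (9). The errors are $CK^3B^3/N\le C$ and $CKB^3/N\le CB^2K^{-2}$ respectively. Thus, for $0\le t_0\le t_1\le t$,
$$
\int_0^tD^2\le C\int_0^tD_0^2+C,\qquad
\int_{t_0}^{t_1}I^2\le4\int_{t_0}^{t_1}\|\nabla u\|^2+CB^2K^{-2}.\tag{10}
$$
In particular $\int_0^tI^2\le CM^2$, by (6).

### Step 3. Integration by parts in time

Let $H(U)=\sum h_{kmn}(U_k,U_m,U_n)$ be a sum over triads of size at most $2K$, where each $h_{kmn}$ is trilinear with norm at most $C|k||m||n|$. Let $H_A(U)$ be the derivative of $H$ at $U$ in the direction $AU$. By Young's and Bernstein's inequalities,
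$$|H|\le CK^{3/2}B^3,\qquad \Big|\frac{dH}{dt}-NH_A\Big|\le CK^{5/2}B^2\|S_{2K}F\|.$$
Therefore
$$\Big|\int_0^tH_A\Big|\le CN^{-1}K^{5/2}B^4T^{1/2}=CN^{-1/5}B^4\le C\varepsilon.\tag{11}$$

### Step 4. Reduction to frequencies below $R$

We use the two matrix weights
$$W_k=w_k^2\,\mathrm{Id}\qquad\text{and}\qquad W_k=\phi(|k|/K)\,\ell_k\otimes\ell_k ,$$
where $0\le\phi\le1$ is smooth, equals $1$ on $[0,1/2]$ and vanishes on $[1,\infty)$. Both weights are even, are constant for $|k|\ge K$, and satisfy $|\nabla_kW|\le C|k|$.

In both cases $A$ contributes nothing to $\frac d{dt}\langle WU,U\rangle$. After symmetrizing in $m$ and $n$, the nonlinear contribution is
$$
\begin{aligned}
\mathcal T(U)&=-2\langle u\cdot\nabla U,WU\rangle=\sum\tau(U_k,U_m,U_n),\\
\tau(\alpha,\beta,\gamma)&=-i(\alpha'\cdot\xi)\,\beta\cdot(W_n-W_m)\gamma .
\end{aligned}\tag{12}
$$
Here $\xi$ is the shorter of $m$ and $-n$. Either choice is allowed because $\alpha'\cdot k=0$. Note that $|W_n-W_m|\le C|k|\max(|m|,|n|)$.

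Split $\tau=\tau^b+\tau^g$, where
$$\tau^b(\alpha,\beta,\gamma)=-i\alpha_3\xi_3\,\Theta_m(\beta)\Theta_n(\gamma)\;e_4\cdot(W_n-W_m)e_4 .$$
The remaining part contains two damped factors:
$$|\tau^g(\alpha,\beta,\gamma)|\le C|k||m||n|\,[\alpha]_k\big([\beta]_m|\gamma|+|\beta|[\gamma]_n\big).\tag{13}$$
For the terms containing $\xi_h$, this follows from the first inequality in (5). For those containing $\xi_3$, it follows from the second.

Let $\mathcal T^g$ be the cubic form with symbol $\tau^g$, and put $Y=(y,\vartheta)=S_RU$. We claim that
$$\int_0^t\mathcal T(U)=\int_0^t\mathcal T^g(Y)+O(1)=\int_0^t\mathcal T(Y)+O(1).\tag{14}$$
There are three contributions to estimate.

*(i) Triads of size greater than $2K$.* If $\tau\neq0$, one of $m,n$, say $m$, has length at most $K$. Then $|k|,|n|>K$. Separating $m_h=0$ from $m_h\ne0$ and using (5),
$$
\sum_{|m|\le K}|m||U_m|\le CK^{1/2}B+CD\Big(\sum_{|m|\le K,\ m_h\ne0}|m_h|^{-2}\Big)^{1/2}\le CK^{2/3}(B+D).
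$$
Also $|W|\le CK^2$, $\|(1-S_K)u\|\le K^{-2}D$ and $\|(1-S_K)U\|\le B/K$. These triads thus contribute at most $CK^{-1/3}BD(B+D)$. The time integral is at most $CN^{-1/20}B^3\le C$.

*(ii) The part $\tau^b$, on any fixed set of triads of size at most $2K$.* Define $H$ by replacing $\alpha_3$ with $-\alpha_4$ in $\tau^b$. Since $(A\alpha)_4=-\alpha_3$ and $\Theta\circ A=0$, the sum in question is $H_A$. So (11) applies.

*(iii) The part $\tau^g$, on triads of size in $(R,2K]$.* Use (13) and Lemma 3 with $a_k=|k||U_k|$ and $b_k=c_k=|k|d_k$, restricted to $|k|\le2K$. These satisfy
$$\|a\|_0\le2B,\qquad\|b\|_0=I,\qquad\|b\|_1\le D.\tag{15}$$
Two of the three frequencies exceed $R/2$, so one damped factor does. The contribution is at most $CR^{-1/4}BD^2$, whose integral is at most $C$.

This proves (14).

### Step 5. Potential enstrophy

We show that
$$\sup_{[0,t]}\|q(Y)\|\le CM.\tag{16}$$
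Use the second weight and write $q=q(Y)$. We have
$$q(y\cdot\nabla Y)=y\cdot\nabla q-\Sigma,\qquad\Sigma=\operatorname{curl}y\cdot\nabla y_3-f\partial_3y\cdot\nabla\vartheta .$$
The transport term cancels, as in [3], so $\mathcal T(Y)=2\int q\Sigma$.

Ertel's potential vorticity suggests the corrector $H=\int q\,\operatorname{curl}y\cdot\nabla\vartheta$. Since
$$q(AY)=0,\qquad \operatorname{curl}(AY)'=\nabla\vartheta\times e_3+f\partial_3y,\qquad (AY)_4=-y_3,$$
we get $H_A=-\int q\Sigma$. Hence $\int_0^t\mathcal T(U)=O(1)$, by (11) and (14).

Put $Q_k=\ell_k\cdot U_k$. The diffusion contributes
$$-|k|^2\operatorname{Re}\big[(\chi(U_k)+\kappa fk_3\theta_k)\overline{Q_k}\big]$$
to $\frac12\partial_t|Q_k|^2$. This is nonpositive if $k_h=0$. If $k_h\ne0$, (4) gives
$$
\chi(U_k)+\kappa fk_3\theta_k=\big(s_k^2+\kappa(1-s_k^2)\big)Q_k-(1-\kappa)\frac{fk_3|k|^2}{\lambda_k^2}(A_kU_k)_3 .
$$
The first term has the favorable sign. For the second, use
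$$N(A_kU_k)_3\overline{Q_k}=\partial_t\big(u_{k,3}\overline{Q_k}\big)-F_{k,3}\overline{Q_k}-u_{k,3}\,\overline{\ell_k\cdot F_k},$$
together with $|fk_3|\le\lambda_k$ and $|Q_k|\le\lambda_k|U_k|$. Its total integrated contribution is at most
$$
\frac CN\sum_{|k|\le K}|k|^4\Big(|U_k(0)|^2+|U_k(t)|^2+\int_0^t|U_k||F_k|\Big)\le C\frac{K^3}NB^3T^{1/2}\le C .
$$
Since $\|q(U_0)\|\le CM$, and the argument applies at every earlier time, (16) follows.

### Step 6. The full enstrophy

Now use the first weight, for which $E'+2D_0^2=\mathcal T(U)$. By (14), we must estimate $\int_0^t\mathcal T^g(Y)$.

By (5), (13), (15) and Lemma 3, a thin set of triads contributes at most
$$CB\|b\|_{5/12}^2\le CB\,I^{7/6}D^{5/6},\tag{17}$$
even if eigenprojections are inserted. Triads in which some frequency is vertical form a thin set, because that frequency lies on a line.

In the other triads, expand each factor using $\Pi^0,\Pi^+,\Pi^-$. Call the $\pm$ factors *waves*. Each term has a phase
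$$\Phi=\sigma_1\omega_k+\sigma_2\omega_m+\sigma_3\omega_n,\qquad\sigma_j\in\{0,\pm1\}.$$
The sum of the terms with $|\Phi|>\varepsilon$ equals $H_A$, where $H$ is obtained by dividing each term by $i\Phi$. Applying (11) to $\varepsilon H$ shows that its time integral is $O(1)$. It remains to treat the terms with $|\Phi|\le\varepsilon$.

*Three waves.* These triads are thin by Proposition 6(1).

*Two waves.* Name the slots so that the quasi-geostrophic factor has frequency $m$. If $|f|\le1/2$ and $m_3\ne0$, the triads are thin by Proposition 6(2). Otherwise $|m|\le2\lambda_m$, so $|m||\Pi_m^0U_m|\le2|Q_m|$. By (5), (16) and Lemma 3, these terms contribute at most
$$C\|q(Y)\|\,\|b\|_{3/4}^2\le CM\,I^{1/2}D^{3/2}.\tag{18}$$

*One wave.* There are no such terms, since $\omega_k\ge|k_h|/|k|\ge c/R>\varepsilon$.

*No waves.* Let $V=(v,V_4)=(-\partial_2\psi,\partial_1\psi,0,f\partial_3\psi)$ be the quasi-geostrophic part of $Y$ on the frequencies with $k_h\ne0$. Since $v_3=0$, these terms sum to
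$$\mathcal T^g(V)=\mathcal T(V)=-2\sum_j\int(\partial_jv_h\cdot\nabla_h)V\cdot\partial_jV .$$
The term containing $\partial_3V_4$ vanishes, because
$$\partial_3v_h\cdot\nabla_hV_4=f\,\nabla_h^\perp\partial_3\psi\cdot\nabla_h\partial_3\psi=0.$$
Moreover $|\nabla_hV_4|=|f||\partial_3v|$ and $\|\nabla_hV\|\le\|q(Y)\|$. Hence $|\mathcal T(V)|\le C\|q(Y)\|\|\nabla v\|_{L^4}^2$. Since $|v_k|\le Cd_k$, this also obeys the bound (18).

Combining (10), (14), (17) and (18), and using Hölder's inequality in time,
$$
\sup_{[0,t]}E+\int_0^tD^2\le C\big(M^2+M^{7/6}B^{11/6}+M^{3/2}B^{3/2}\big)\le CC_1^{-1/6}B^2 .
$$
For large $C_1$ this is at most $B^2/2$. Proposition 7 is proved. ∎

## 5. Extension to all times

Let $\mathcal E(t)=\|U(t)-S_K\bar\theta(t)\,e_4\|^2$.

**Lemma 8.** Let $t_0\le T$ and $t_0<T^*$, and put $g(t)=e^{\kappa(t-t_0)\partial_3^2}S_K\bar\theta(t_0)$. For all $t\in[t_0,T^*)$,
$$\mathcal E(t)\le\|U(t)-g(t)e_4\|^2\le C\mathcal E(t_0),\qquad\int_{t_0}^t\|\nabla u\|^2\le C\mathcal E(t_0).$$

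*Proof.* The first inequality holds because $U\mapsto S_K\bar\theta\,e_4$ is an orthogonal projection whose range contains $ge_4$.

By (8), $|g_z|\le CK^{1/2}B\le N/2$. So $G(t,z)=Nz+g(t,z)$ satisfies $N/2\le G_z\le3N/2$. The total buoyancy $\beta=Nx_3+\theta$ satisfies $(\partial_t+u\cdot\nabla)\beta=\kappa\Delta\theta$. Define $Z$ by $G(t,Z)=\beta$, and put
$$\zeta=Z-x_3,\qquad\eta=\theta-g(t,x_3),\qquad\mathcal P=N\int_{x_3}^{Z}\big(\beta-G(t,z)\big)\,dz .$$
These three functions are periodic. The quantities $\mathcal P$, $N^2\zeta^2$ and $\eta^2$ are comparable, with absolute constants.

The integrand in $\mathcal P$ vanishes at $z=Z$, so
$$(\partial_t+u\cdot\nabla)\mathcal P=-N\eta u_3+N\kappa\big(\zeta\Delta\theta-g_z(Z)+g_z(x_3)\big).$$
Since $\nabla\theta=G_z(Z)\nabla\zeta+g_z(Z)e_3$, the last bracket has integral
$$-\int G_z(Z)|\nabla\zeta|^2-\int\partial_3\big(g(Z)-g(x_3)\big)\le0 .$$
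The horizontal mean of $u_3$ is zero, so $\frac12\frac d{dt}\|u\|^2+\|\nabla u\|^2=N\int\eta u_3$. Adding,
$$\frac d{dt}\Big(\frac12\|u\|^2+\int\mathcal P\Big)+\|\nabla u\|^2\le0.$$
This proves the lemma. ∎

On $[0,T]\cap[0,T^*)$, (5) and (8) give $\mathcal E\le CI^2+B^2K^{-2}$. For a subinterval $[t_0,t_0+L]$, Lemma 8 and (10) therefore give
$$L\,\mathcal E(t_0+L)\le C\int_{t_0}^{t_0+L}\mathcal E\le C\mathcal E(t_0)+C(1+L)B^2K^{-2}.$$
Fix a large constant $L$, so that $\mathcal E(t_0+L)\le\frac12\mathcal E(t_0)+CB^2K^{-2}$. Iterating, and using Lemma 8 between steps,
$$\mathcal E(t)\le CM^2e^{-ct}+CB^2K^{-2}.\tag{19}$$

If $T<T^*$, then $\mathcal E(T)\le CB^2K^{-2}$, because $K^2e^{-cT}\le C$. Lemma 8 with $t_0=T$ extends (19) to all $t<T^*$. For $t\ge T$ it also gives
$$E(t)^{1/2}\le\|\partial_3g(t)\|+K\|U(t)-g(t)e_4\|\le CB.$$
In every case,
$$\sup_{t<T^*}E(t)\le B_1^2,\qquad B_1=CB.\tag{20}$$

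## 6. Proof of Theorem 1

### The high frequencies of the velocity

Put $\delta=B_1/K$, $h=(1-S_K)u$ and $X=\|\nabla h\|^2$. By (20) and $K^2\le N$,
$$\|(1-S_K)U\|\le\delta,\qquad\|\nabla S_Ku\|^2\le N\delta^2,\qquad\|\Delta S_Ku\|^2\le N^2\delta^2.$$
Test the velocity equation with $-\Delta h$. The Coriolis term vanishes, and
$$X'+\|\Delta h\|^2\le2N^2\delta^2+2\|u\cdot\nabla u\|^2\le2N^2\delta^2+C\|\nabla u\|^6+\tfrac12\|\Delta u\|^2 .$$
Since $X\le\delta\|\Delta h\|$, we obtain
$$X'+\frac{X^2}{2\delta^2}\le3N^2\delta^2+C(N\delta^2+X)^3 .$$
At $X=3N\delta^2$ this reads $X'\le N^2\delta^2(-\tfrac32+CN\delta^4)$. The right side is negative, because $N\delta^4=B_1^4N^{-1/5}$ is small by (7).

Initially $X(0)\le M^2\le N\delta^2$. Hence $X\le3N\delta^2$ on $[0,T^*)$, and
$$\|\nabla u\|^2\le4N\delta^2,\qquad \|u\|_{H^{3/5}}\le CB_1+C\delta^{2/5}X^{3/10}\le CB.\tag{21}$$

### Continuation

By the standard energy method, smooth data have a local smooth solution, which continues as long as $\int\|\nabla U\|_{L^\infty}dt$ is finite.

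Fix a bounded time interval in $[0,T^*)$. The next bounds may depend on its length and on $N,\Omega,M$. By (6), (21) and the $H^1$ estimate for $u$, the velocity is bounded in $L^\infty H^1\cap L^2H^2$. Also
$$\|\theta(t)\|_{L^6}\le\|\theta_0\|_{L^6}+N\int_0^t\|u\|_{L^6},\qquad \|u\cdot\nabla u\|_{L^6}\le C\|u\|_{H^2}^2 .$$
So $(\partial_t-\Delta)u$ is bounded in $L^1L^6$. Since $\|\nabla e^{t\Delta}\|_{L^6\to L^\infty}\le Ct^{-3/4}$, Duhamel's formula bounds $\nabla u$ in $L^1L^\infty$. The inequality
$$\frac d{dt}\|\nabla U\|^2\le C\|\nabla u\|_{L^\infty}\|\nabla U\|^2$$
then bounds $U$ in $L^\infty H^1$.

For smooth data, the maximum principle also gives
$$N+\|\nabla\theta(t)\|_{L^\infty}\le\big(N+\|\nabla\theta_0\|_{L^\infty}\big)\exp\int_0^t\|\nabla u\|_{L^\infty}.$$
Hence $T^*=\infty$.

### Uniqueness and $H^1$ data

Let $(\tilde u,\tilde\theta)$ be the difference of two solutions $U^1,U^2$ in the class (2). Test its equations with $-\Delta\tilde u$ and $\tilde\theta$, and use
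$$
\begin{aligned}
\|u^1\cdot\nabla\tilde u+\tilde u\cdot\nabla u^2\|&\le C(\|u^1\|_{H^2}+\|u^2\|_{H^2})\|\nabla\tilde u\|,\\
\|\tilde u\cdot\nabla\theta^2\|&\le C\|\Delta\tilde u\|\|\nabla\theta^2\|.
\end{aligned}
$$
For $\Xi=\|\nabla\tilde u\|^2+\|\tilde\theta\|^2$ we get
$$\Xi'+\|\Delta\tilde u\|^2\le C\big(N^2+\|u^1\|_{H^2}^2+\|u^2\|_{H^2}^2+\|\nabla\theta^2\|^2\big)\Xi .$$
This proves uniqueness.

For $U_0\in H^1$, it also shows that the smooth solutions with data $S_jU_0$ converge, locally uniformly in time in $H^1\times L^2$, to a solution in the class (2). The bounds (19) and (21) pass to the limit and give (3).

Finally, $\|\nabla u\|^2$ is integrable on $(0,\infty)$ by (6). Its derivative is at most $C\|\nabla u\|^6+CN^2\|\theta\|^2$, which is bounded. Hence it tends to zero. ∎

## 7. Proof of Theorem 2

By the usual $H^1$ local theory, it suffices to bound $\|\nabla u\|$ for smooth solutions. Let
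$$M=1+\|\nabla u_0\|,\qquad B=C_1M^{19},\qquad R=B^{12},\qquad\varepsilon=c_0R^{-a_2},$$
and assume $|\Omega|\ge R^4B^4/\varepsilon$. Now put $I=\|\nabla u\|$ and $D=\|\Delta u\|$, so that $\int I^2\le CM^2$. Assume that $\sup_{[0,t]}I^2+\int_0^tD^2\le B^2$, with no restriction on $t$.

Write $\partial_tu=\Omega Au+F$, where $Au=-\mathbb P(e_3\times u)$ and $\|F\|\le CBD$. The eigenvalues of $A_k$ are $\pm i\omega_k$, with the law (C), and $A_k=0$ if $k_3=0$.

Let $v$ be the vertical average of $u$, and let $q=\partial_1v_2-\partial_2v_1$. The quantities $I^2$ and $\|q\|^2$ correspond to the weights
$$W_k=|k|^2\mathrm{Id},\qquad W_k=\mathbf 1_{k_3=0}\,k^\perp\otimes k^\perp,\quad k^\perp=(-k_2,k_1,0).$$
Both are conserved by $A$ and dissipated by the viscosity. The cubic term $-2\langle u\cdot\nabla u,Wu\rangle$ has coefficients $O(|m||n|^2)$. We split it into four parts.

*Size greater than $R$.* One of $|k|,|m|$ exceeds $R/2$. Lemma 3, with $|n|^2|u_n|$ as the $\ell^2$ factor, gives the bound $CR^{-1/4}BD^2$. Its time integral is $O(1)$.

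For the remaining triads, symmetrize as in (12) in the case of the first weight, and expand in eigenvectors.

*Phase $|\Phi|>\varepsilon$.* The coefficients are $O(R|k||m||n|)$. Integrating by parts as in Step 3, and using $I^2\|F\|\le CB^2D^2$, bounds the time integral by
$$\frac{CR}{\varepsilon|\Omega|}\Big(R^{3/2}B^3+R^{5/2}\int_0^tI^2\|F\|\Big)\le C.$$

*Phase $|\Phi|\le\varepsilon$, with some frequency not horizontal.* These triads are thin by Proposition 6(1). For the first weight the coefficients are $O(|k||m||n|)$. For the second, $n_3=0$ and $k_3=-m_3\ne0$. Then
$$|k_3|\,\big||k|^{-1}-|m|^{-1}\big|\le\varepsilon\le c_0/R$$
forces $|k|$ and $|m|$ to be comparable, so the same coefficient bound holds. As in (17), the time integral is at most $CM^{7/6}B^{11/6}$.

*All frequencies horizontal.* For the second weight this sum vanishes, by conservation of two-dimensional enstrophy. Therefore
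$$\sup_{[0,t]}\|q\|^2\le CM^{7/6}B^{11/6}.$$
For the first weight, the two-dimensional Ladyzhenskaya inequality bounds the sum by
$$C\|\nabla v_h\|\,\|\nabla S_Rv\|_{L^4}^2\le C\|q\|\,ID.$$

Since $\int_0^tID\le CMB$, we conclude that
$$\sup_{[0,t]}I^2+\int_0^tD^2\le C\big(M^{7/6}B^{11/6}+M^{19/12}B^{23/12}\big)\le CC_1^{-1/12}B^2 .$$
For large $C_1$ the bootstrap closes, and the solution is global. ∎
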